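\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\ts}{\theta^\star}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{\sc Takacs-Fiksel estimation for Gibbs point processes with summable interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the asymptotic normality of the Takacs-Fiksel estimator for stationary ergodic marked Gibbs point processes with summable interactions. No finite range, mixing or uniqueness assumption is made. The underlying central limit theorem uses only the second moments that control the asymptotic variance. For pair potentials decaying like $\|y\|^{-\gamma}$ it covers every $\gamma>d$, whereas $\gamma>2d$ was needed so far. When only the points of a window are observed, the usual truncated estimator is asymptotically normal for $\gamma>3d/2$, and this threshold is sharp. A simple correction goes below it under a condition on the pair correlation function. Finally, for finite range models, the infimum of the asymptotic covariance over all test functions is the inverse of the Fisher information per unit volume, with or without phase transition.
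\end{abstract}

\section{Introduction}

The likelihood of a Gibbs point process contains an intractable normalizing constant. The Takacs-Fiksel method avoids it by matching the two sides of the Georgii-Nguyen-Zessin (GNZ) formula for a few test functions. The maximum pseudo-likelihood estimator (MPLE) is its best known instance. The difference between the two sides, at the true parameter, is called an innovation. The asymptotic normality of the estimator rests on a central limit theorem for innovations.

Heinrich \cite{Hei} obtained such a result under Dobrushin's uniqueness condition. Coeurjolly, Dereudre, Drouilhet and Lavancier \cite[Theorem 4]{CDDL} removed all restrictions on the parameters by using conditional centering, an idea developed in \cite{GK,JK,CJ,Ded}. In exchange, their interaction and test functions must have a finite range. For infinite range, the best result we know of is due to Coeurjolly and Lavancier \cite[Theorem 3.3]{CL}. They treat the MPLE and the logistic regression estimator for exponential families of pair potentials decaying like $\|y\|^{-\gamma}$ in $\R^d$, with $\gamma>2d$. They leave the range $d<\gamma<2d$ as an open question. Their condition also excludes the Lennard-Jones potential in dimension three, for which $\gamma=6$.

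Other normal approximations are available in neighbouring settings. Torrisi \cite{Tor} bounded the distance between an innovation and a Gaussian variable by the Malliavin-Stein method. Last, Molchanov and Schulte \cite{LMS} refined this for Poisson processes, with bounds involving differences of the test function up to the third order. Hirsch, Otto and Svane \cite{HOS} handle general functionals for nonnegative pair potentials of infinite range, under a non-percolation condition which forces uniqueness.

Our main result, Theorem \ref{thm-clt}, is a central limit theorem for the innovations of any ergodic Gibbs measure with a summable interaction. The interaction may be marked and need not be pairwise. The test function and its first difference only have to be square integrable. Theorem \ref{thm-est} deduces the asymptotic normality of the estimator.

For pair potentials, Theorem \ref{thm-pair} answers the question of \cite{CL}. The estimator of \cite{CDDL}, which uses the configuration outside the window, is asymptotically normal for all $\gamma>d$. The truncated estimator of \cite{CL} is asymptotically normal for $\gamma>3d/2$, and can fail to be so for each $\gamma\le 3d/2$. We repair this failure by a mean field correction, at the price of an assumption on the pair correlation function.

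We also address the choice of the test functions, which is posed as an open problem in \cite[Remark 4]{CDDL}. Coeurjolly, Guan, Khanmohammadi and Waagepetersen \cite{CGKW} proposed a semi-optimal choice by neglecting one term of the variance. Theorem \ref{thm-opt} identifies the optimal covariance for finite range models: it is the Cram\'er-Rao bound. Its proof uses large blocks, in the spirit of Jan\v{z}ura's study \cite{Jan} of the efficiency of pseudo-likelihood for lattice fields.

Let us describe the proof of Theorem \ref{thm-clt}. We use the characteristic function form of Stein's method \cite{Bol}, with the integration by parts of \cite{Tor,LMS}. Under our assumptions, the effect of one additional point on the innovation is not controlled well enough to apply it directly. We therefore replace the innovation by a smoother variable, obtained from a convex minimization problem with a pointwise constraint. The minimizer is a monotone function of a gradient. This gives a sign to the dangerous term of the variance, as in the discrete Bochner identity \cite{BCDP}. The sign yields a superadditivity property, which we exploit much as in stochastic homogenization \cite{DM}.

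Section \ref{sec-back} fixes the notation and recalls the procedure. Section \ref{sec-res} states the general results. Pair potentials are treated in Section \ref{sec-pair} and the choice of test functions in Section \ref{sec-opt}. All proofs are in Section \ref{sec-proofs}.

\section{Background and notation}\label{sec-back}

\subsection{General notation}

Points $x,y$ belong to $\R^d\times\mathbb M$, where the mark space $\mathbb M$ carries a probability measure. We write $dx$ for the product of the Lebesgue measure and this probability. Distances, translations $x+z$ and statements such as $x\in\Lambda$ refer to locations. For a locally finite configuration $\varphi$, $\varphi_\Lambda$ is its restriction to $\Lambda\subset\R^d$ and $N_\Lambda$ is the number of points in $\Lambda$. The volume of $\Lambda$ is $|\Lambda|$, and $\cB(x,r)$ is the open ball. A function $u(x,\varphi)$ is \emph{invariant} if $u(x+z,\varphi+z)=u(x,\varphi)$ for all $z\in\R^d$. The difference operator is
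$$D_yG(\varphi)=G(\varphi\cup y)-G(\varphi),\qquad D_yu(x,\varphi)=u(x,\varphi\cup y)-u(x,\varphi).$$
We write $DG$ for the function $(x,\varphi)\mapsto D_xG(\varphi)$.

The observed process is $\Phi$, and $u(x)$ stands for $u(x,\Phi)$. The symbol $o$ denotes the origin with an independent random mark, which is included in the expectation $\E$.

The domains $\Lambda_n$ are bounded Borel sets of positive volume with $|\Lambda_n\oplus\cB(0,r)|/|\Lambda_n|\to1$ for every $r>0$. Growing cubes are an example. If $w_B(y)=|B\cap(B-y)|/|B|$, it follows that $w_{\Lambda_n}\to1$ pointwise and that $|\Lambda_n|\to\infty$.

\subsection{Marked Gibbs point processes}

Let $V(x|\varphi;\theta)\in\R\cup\{+\infty\}$ be an invariant local energy. The parameter $\theta$ lies in a compact set $\Theta\subset\R^p$, and its true value $\ts$ is an interior point. Put $\lambda(x,\varphi)=e^{-V(x|\varphi;\ts)}$.

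\begin{itemize}
\item[\textbf{[Mod]}] The law $P$ of $\Phi$ is stationary and ergodic. It satisfies the GNZ formula \cite{NZ}: for all measurable $u\ge0$,
$$\E\sum_{x\in\Phi}u(x,\Phi\setminus x)=\int u\,d\nu,\qquad\text{where }\ \nu(dx,d\varphi)=\lambda(x,\varphi)\,dx\,P(d\varphi).$$
\end{itemize}
Define
$$\lambda_2(x,y,\varphi)=\lambda(x,\varphi)\lambda(y,\varphi\cup x),\qquad \kappa(x,y)=\lambda(x)\lambda(y)-\lambda_2(x,y).$$
Two applications of the GNZ formula show that $\lambda_2$, and hence $\kappa$, is almost everywhere symmetric in $(x,y)$. Our summability assumption is the following.
\begin{itemize}
\item[\textbf{[Sum]}] $\E N_{[0,1]^d}^2<\infty$ and $\int\E|\kappa(o,y)|\,dy<\infty$.
\end{itemize}
For a pair potential $\phi$ one has $\kappa(o,y)=\lambda(o)\lambda(y)(1-e^{-\phi(y)})$. So \textbf{[Sum]} is an averaged form of the classical condition $\int|1-e^{-\phi}|<\infty$. \emph{Both \textbf{[Mod]} and \textbf{[Sum]} are assumed throughout.}

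The innovation of a function $u$ is
$$\delta(u)=\sum_{x\in\Phi}u(x,\Phi\setminus x)-\int u(x)\lambda(x)\,dx,\qquad\text{and we set }\ \delta_\Lambda(u)=\delta(u\one_\Lambda).$$
The next identities are known (see \cite{Tor} and \cite[Lemma 3.1]{CR}). We shall check that our assumptions suffice for them.

\begin{lemma}\label{lem-basic}
Let $u,v$ be bounded and vanish for $x$ outside a bounded set $\Lambda$, and let $G\in L^2(P)$.

(i) $\delta(u)\in L^2(P)$. If such functions $u_j$ are uniformly bounded and tend to $u$ in $\nu$-measure, then $\delta(u_j)\to\delta(u)$ in $L^2(P)$.

(ii) $DG$ is $\nu$-integrable over $\Lambda$, and
\begin{equation}\label{ibp}
\E[G\,\delta(u)]=\int u\,DG\,d\nu .
\end{equation}

(iii) The covariance of two innovations is
\begin{equation}\label{cov}
\E[\delta(u)\delta(v)]=\int uv\,d\nu+\E\iint\big[u(x)v(y)\kappa(x,y)+D_yu(x)\,D_xv(y)\,\lambda_2(x,y)\big]dx\,dy .
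\end{equation}
\end{lemma}

\subsection{The Takacs-Fiksel procedure}

Let $\bh=(h_1,\dots,h_K)^T$ be invariant test functions, possibly depending on $\theta$, and let $\mathbf f=\bh\,e^{-V}$. As in \cite{CDDL}, the estimator minimizes over $\Theta$ the Euclidean norm of
$$C_n(\theta)=\int_{\Lambda_n}\mathbf f(x,\Phi;\theta)\,dx-\sum_{x\in\Phi_{\Lambda_n}}\bh(x,\Phi\setminus x;\theta).$$
Note that $C_n(\ts)=-\delta_{\Lambda_n}(\bh(\cdot\,;\ts))$. The MPLE corresponds to $\bh=\nabla_\theta V$.

\section{Asymptotic results}\label{sec-res}

\subsection{A central limit theorem for innovations}

\begin{definition}
$\DD$ is the vector space of invariant functions $h$ for which
$$\|h\|_\DD^2=\E[h(o)^2\lambda(o)]+\int\E\big[h(o)^2|\kappa(o,y)|\big]dy+\int\E\big[(D_yh(o))^2\lambda_2(o,y)\big]dy$$
is finite. For $h,h'\in\DD$ we set
$$\Sigma(h,h')=\E[h(o)h'(o)\lambda(o)]+\int\E\big[h(o)h'(y)\kappa(o,y)+D_yh(o)\,D_oh'(y)\,\lambda_2(o,y)\big]dy.$$
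We write $\Sigma(h)=\Sigma(h,h)$, and $\Sigma(\bh)$ for the matrix $(\Sigma(h_j,h_k))_{j,k}$.
\end{definition}

\begin{lemma}\label{lem-D}
Bounded functions are dense in $\DD$. For $h,h'\in\DD$ and any bounded set $B$,
$$\E\,\delta_B(h)^2\le|B|\,\|h\|_\DD^2\qquad\text{and}\qquad|\Lambda_n|^{-1}\E[\delta_{\Lambda_n}(h)\delta_{\Lambda_n}(h')]\to\Sigma(h,h').$$
\end{lemma}

\begin{theorem}\label{thm-clt}
If $h_1,\dots,h_K\in\DD$, then
$$|\Lambda_n|^{-1/2}\,\delta_{\Lambda_n}(\bh)\ \xrightarrow{\ d\ }\ \mathcal N(0,\Sigma(\bh)).$$
\end{theorem}

\subsection{Asymptotic normality of the estimator}

We need the following assumptions. Gradients are taken in $\theta$.
\begin{itemize}
\item[\textbf{[Reg]}] $\bh$ and $\mathbf f$ are continuously differentiable on a neighbourhood of $\Theta$, and
$$\E\sup_\Theta\big(\|\mathbf f(o)\|+\|\nabla\mathbf f(o)\|\big)+\E\Big[\lambda(o)\sup_\Theta\big(\|\bh(o)\|+\|\nabla\bh(o)\|\big)\Big]<\infty .$$
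\item[\textbf{[Id]}] $\mathbf m(\theta)=\E[\mathbf f(o;\theta)-\bh(o;\theta)\lambda(o)]$ vanishes only at $\ts$, and its Jacobian matrix at $\ts$ has rank $p$.
\item[\textbf{[N]}] $h_k(\cdot\,;\ts)\in\DD$ for $k=1,\dots,K$.
\end{itemize}
We denote this Jacobian by $-\cE^T$. When $V$ is differentiable, $\cE$ is the $(p,K)$ matrix $\E[\nabla V(o)\,\bh(o)^T\lambda(o)]$, evaluated at $\ts$.

To deal with edge effects, we allow $C_n$ to be replaced by a continuously differentiable random function $\widetilde C_n$ satisfying the next condition. The choice $\widetilde C_n=C_n$ is always allowed.
\begin{itemize}
\item[\textbf{[App]}] $\sup_\Theta\big(\|\widetilde C_n-C_n\|+\|\nabla\widetilde C_n-\nabla C_n\|\big)=o_P(|\Lambda_n|)$, and\\ $\widetilde C_n(\ts)-C_n(\ts)=o_P(|\Lambda_n|^{1/2})$.
\end{itemize}

\begin{theorem}\label{thm-est}
Assume \textbf{[Reg]}, \textbf{[Id]}, \textbf{[N]} and \textbf{[App]}. Let $\widehat\theta_n$ be a measurable minimizer of $\|\widetilde C_n\|$ over $\Theta$. Then
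\begin{equation}\label{an}
|\Lambda_n|^{1/2}(\widehat\theta_n-\ts)\xrightarrow{\ d\ }\mathcal N(0,\Gamma(\bh)),\qquad
\Gamma(\bh)=(\cE\cE^T)^{-1}\cE\,\Sigma(\bh)\,\cE^T(\cE\cE^T)^{-1},
\end{equation}
where the test functions are evaluated at $\ts$.
\end{theorem}

\subsection{Discussion}

\begin{remark}
Compared with \cite[Theorem 4]{CDDL}, the finite range, the third moment and the second derivatives in $\theta$ have disappeared. The moment assumptions of the two theorems bear on different quantities and are not formally comparable. Ours hold for all the models and test functions of \cite[Proposition 5]{CDDL}. Indeed, there $\lambda$ is bounded, everything has finite range, and the test functions grow at most exponentially in a local number of points, which has all exponential moments.
\end{remark}

\begin{remark}
The condition $h\in\DD$ is necessary in the following sense. Let $h$ be bounded and invariant, with $D_yh(x)=D_xh(y)$. This symmetry holds for the pseudo-likelihood. The last term of \eqref{cov} is then the integral of a square. By Fatou's lemma, if $h\notin\DD$ then $|\Lambda_n|^{-1}\E\,\delta_{\Lambda_n}(h)^2\to\infty$. For these functions, Theorem \ref{thm-clt} therefore applies whenever the variance is $O(|\Lambda_n|)$.
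\end{remark}

\begin{remark}
The uniqueness of the zero of $\mathbf m$ is used only to prove consistency. Criteria for it are given in \cite[Section 5]{CDDL}. For a stationary Gibbs measure which is not ergodic, Theorem \ref{thm-clt} applies to almost every ergodic component, and the limit is a mixture of normal laws.
\end{remark}

\section{Pair potentials with infinite range}\label{sec-pair}

In this section there are no marks, the potentials $\phi_\theta$ are even, and
\begin{equation}\label{pair}
V(x|\varphi;\theta)=a(\theta)+\sum_{y\in\varphi}\phi_\theta(y-x),\qquad h_k(x,\varphi;\theta)=b_k(\theta)+\sum_{y\in\varphi}\chi_{k,\theta}(y-x).
\end{equation}
Let $\rho$ be the intensity of $\Phi$ and $\rho^{(m)}$ its correlation functions.
\begin{itemize}
\item[\textbf{[Pair]}] On a neighbourhood of $\Theta$, the functions $a,b_k,\phi_\theta(y),\chi_{k,\theta}(y)$ are continuously differentiable in $\theta$. The last two and their gradients are bounded there by a function $\psi(y)$, finite for $y\neq0$, with $\int\min(\psi,1)<\infty$. With $\underline\phi=\inf_\Theta\phi_\theta$, the function $(1+\psi)^je^{-\underline\phi}$ is bounded for every $j$. Finally, $\rho^{(m)}\le\xi^m$ for some $\xi$ and all $m$.
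\end{itemize}
The last condition is Ruelle's bound. It holds for the tempered Gibbs measures of superstable and lower regular potentials, at any activity and temperature \cite[Section 5]{Rue70}.

Suppose now that $\Phi$ is only observed in $\Delta_n=[-n,n]^d$. Following \cite{CL}, take $\Lambda_n=[-n+\alpha_n,n-\alpha_n]^d$ with $\alpha_n\to\infty$ and $\alpha_n=o(n)$. Let $A_n(x)=\Delta_n\cap\cB(x,R_n)$ with $\alpha_n\le R_n\le\infty$. We define $\widetilde C_n$ by replacing each sum $\sum_y\chi(y-x)$ in \eqref{pair} with
$$\sum_{y\in A_n(x)}\chi(y-x)+\widehat\rho_n\int_{A_n(x)^c}\chi(y-x)\,dy .$$
The \emph{truncated} estimator corresponds to $\widehat\rho_n=0$; for $\bh=\nabla V$ it solves the score equation of \cite{CL}. The \emph{corrected} estimator corresponds to $\widehat\rho_n=N_{\Delta_n}/|\Delta_n|$.

\begin{theorem}\label{thm-pair}
Assume \textbf{[Mod]}, \textbf{[Pair]} and \textbf{[Id]}.

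(i) \textbf{[Sum]}, \textbf{[Reg]} and \textbf{[N]} hold. Hence the minimizer of $\|C_n\|$ satisfies \eqref{an}.

\smallskip
\noindent Assume in addition that $\psi(y)=O(\|y\|^{-\gamma})$ at infinity, with $\gamma>d$.

(ii) If $n^{d/2}\alpha_n^{d-\gamma}\to0$, the truncated estimator satisfies \eqref{an}. The choice $\alpha_n=n/\log n$ is admissible for all $\gamma>3d/2$.

(iii) Suppose that, for some $\sigma\in[0,d]$,
\begin{equation}\label{sigma}
\int_{\|y\|\le r}|\rho^{(2)}(0,y)-\rho^2|\,dy=O(r^\sigma)\qquad(r\to\infty).
\end{equation}
If $n^{d/2}\alpha_n^{(d+\sigma)/2-\gamma}\to0$, the corrected estimator satisfies \eqref{an}. The choice $\alpha_n=n/\log n$ is admissible for all $\gamma>d+\sigma/2$.

(iv) Let $d<\gamma\le3d/2$, $\phi(y)=\|y\|^{-\gamma}$, $a(\theta)=\theta$ and $h=1$. For every choice of $\alpha_n$ and $R_n$ as above, the truncated estimator has no centered normal limit at the rate $|\Lambda_n|^{1/2}$. If $\gamma<3d/2$, then $|\Lambda_n|^{1/2}(\widehat\theta_n-\ts)\to+\infty$ in probability.
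\end{theorem}

\begin{example}[Lennard-Jones model]
Let $a(\theta)=\theta_1$ and $\phi_\theta(y)=\theta_2\|y\|^{-\gamma_1}-\theta_3\|y\|^{-\gamma}$, where $\gamma_1>\gamma>d$ and $\theta_2>0$ on $\Theta$. Take $\bh=\nabla V$. Then \textbf{[Pair]} holds for any tempered ergodic Gibbs measure.

To check \textbf{[Id]}, let $\theta\ne\ts$ and $u=(\theta-\ts)^T\bh(o)$. This variable is not almost surely zero, as one sees by adding a point to $\Phi$. Hence $\cE=\E[\bh(o)\bh(o)^T\lambda(o)]$ is invertible, and $(\theta-\ts)^T\mathbf m(\theta)=\E[u(e^{-u}-1)\lambda(o)]<0$. In particular, (ii) applies to the case $d=3$, $\gamma=6$.
\end{example}

\begin{remark}
The range $\gamma>d$ is the whole range of the model, since the series defining $V$ diverges for a potential of order $\|y\|^{-d}$. Condition \eqref{sigma} always holds with $\sigma=d$. It holds with $\sigma=0$ when the truncated pair correlation is integrable, as at low activity \cite[Section 4.4]{Rue69}, and (iii) then covers every $\gamma>d$. For $\gamma\le3d/2$ and data restricted to a window, we do not know whether some estimator achieves \eqref{an} without an assumption such as \eqref{sigma}.
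\end{remark}

\section{Optimal test functions}\label{sec-opt}

We return to general marked models, now with a finite range as in \cite{CDDL,CGKW}. Let $V_B(\varphi;\theta)$ be the energy in a cube $B$. It is the sum of the local energies needed to insert the points of $\varphi_B$, one after the other, into $\varphi_{B^c}$. Given $\Phi_{B^c}$, the law of $\Phi_B$ has a density proportional to $e^{-V_B}$ with respect to the Poisson process \cite{NZ}.
\begin{itemize}
\item[\textbf{[FR]}] $V(x|\varphi;\theta)$ depends only on $\varphi\cap\cB(x,R)$. It is finite on a set independent of $\theta$, and on this set it has a gradient $t(x,\varphi)$ at $\ts$. The matrix $\E[t(o)t(o)^T\lambda(o)]$ is finite and invertible. For each cube $B$, $S_B=\nabla V_B(\Phi;\ts)$ is square integrable.
\end{itemize}
Up to its sign, $U_B=S_B-\E[S_B\,|\,\Phi_{B^c}]$ is the score of the conditional likelihood in $B$. Its Fisher information is $I_B=\E[U_BU_B^T]$. For $\bh\in\DD^K$ such that $\cE=\E[t(o)\bh(o)^T\lambda(o)]$ has rank $p$, define $\Gamma(\bh)$ by \eqref{an}. We write $\preceq$ for the usual order on symmetric matrices.

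\begin{theorem}\label{thm-opt}
Under \textbf{[FR]}, the matrices $I_B$ are invertible and the limit
$$\Gamma_\star=\lim_{\ell\to\infty}\ell^d\,I_{[0,\ell)^d}^{-1}$$
exists. Moreover:

(i) $\Gamma_\star\preceq\Gamma(\bh)$ for every $K$ and every $\bh$ as above;

(ii) for every $\eta>0$ there are $p$ bounded test functions of finite range such that $\Gamma(\bh)\preceq\Gamma_\star+\eta\,\mathrm{Id}$.
\end{theorem}

\begin{remark}
The functions in (ii) do not vary with $\theta$. They satisfy \textbf{[Reg]} as soon as the constant function does. Global identifiability can be restored by appending $\eps\bh'$, where $\bh'$ is any family satisfying the assumptions of Theorem \ref{thm-est}. Indeed $\Gamma(\bh,\eps\bh')\to\Gamma(\bh)$ as $\eps\to0$.

As usual for optimal estimating functions, the functions in (ii) depend on $P$. We do not claim that the infimum is attained, and we leave open the extension of Theorem \ref{thm-opt} to infinite range.
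\end{remark}

\section{Proofs}\label{sec-proofs}

We use the mean ergodic theorem in the following form (see \cite{NZerg}). Let $u$ be invariant, with values in a separable Banach space. Then, in $L^1(P)$,
$$\frac1{|\Lambda_n|}\int_{\Lambda_n}u(x)\,dx\to\E\,u(o),\qquad\frac1{|\Lambda_n|}\sum_{x\in\Phi_{\Lambda_n}}u(x,\Phi\setminus x)\to\E[u(o)\lambda(o)],$$
whenever the limit is the expectation of an integrable variable.

\subsection{Proof of Lemmas \ref{lem-basic} and \ref{lem-D}}

We have
$$\E\Big(\int_\Lambda\lambda\,dx\Big)^2=\E\iint_{\Lambda^2}(\lambda_2+\kappa)\,dx\,dy\le\E N_\Lambda^2+|\Lambda|\int\E|\kappa(o,y)|\,dy .$$
Hence $A=N_\Lambda+\int_\Lambda\lambda\,dx$ is square integrable. The bounds $|\delta(u)|\le A\sup|u|$ and $\E|\delta(u)|\le2\int|u|\,d\nu$ give (i). The GNZ formula gives $\int_\Lambda|DG|\,d\nu\le\E[|G|A]$, and then \eqref{ibp}.

For (iii), write $u^y=u(x,\Phi\cup y)$ and $v^x=v(y,\Phi\cup x)$. Expand $\delta(u)\delta(v)$ and apply the GNZ formula to each sum. The diagonal of the double sum gives $\int uv\,d\nu$. The other terms give
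$$\E\iint\big[\big(u^yv^x-u(x)v^x-u^yv(y)\big)\lambda_2(x,y)+u(x)v(y)\lambda(x)\lambda(y)\big]dx\,dy,$$
which is the double integral in \eqref{cov}. This proves Lemma \ref{lem-basic}.

Let $h,h'\in\DD$ be bounded. By \eqref{cov} and stationarity, $|B|^{-1}\E[\delta_B(h)\delta_B(h')]$ is given by the formula for $\Sigma(h,h')$ with $dy$ replaced by $w_B(y)\,dy$. By stationarity again, $o$ and $y$ may be exchanged under $\int\E[\,\cdot\,]\,dy$. The Cauchy-Schwarz inequality then bounds the sum of the absolute values of the three terms by $\|h\|_\DD\|h'\|_\DD$. This gives the variance bound, and the limit follows by dominated convergence.

For a general $h\in\DD$, let $h^{(m)}$ be its projection onto $[-m,m]$. Both $h^{(m)}$ and $h-h^{(m)}$ are $1$-Lipschitz functions of $h$, so $\|h-h^{(m)}\|_\DD\to0$ by dominated convergence. Since $\delta_B(h^{(m)})\to\delta_B(h)$ in $L^1(P)$, Fatou's lemma extends the variance bound to $h$. Applied to $h-h^{(m)}$, this bound extends the limit as well. \qed

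\subsection{A smoothing lemma}

The following lemma is the core of the paper.

\begin{lemma}\label{lem-smooth}
Let $h\in\DD$ be bounded, let $W_n=\delta_{\Lambda_n}(h)$ and let $\eta>0$. Every subsequence has a further subsequence along which the following holds. There are $G_n\in L^2(P)$ and a bounded invariant function $q$ such that
$$\limsup_n\frac{\E(W_n-G_n)^2}{|\Lambda_n|}\le\eta\qquad\text{and}\qquad\limsup_n\frac1{|\Lambda_n|}\int_{\Lambda_n}|DG_n-q|\,d\nu\le\eta .$$
\end{lemma}

\begin{proof}
Put $c=\|h\|_\DD^2$. Fix $M>0$ with $M\ge2\sup|h|$ and $2c/M\le\eta$. Let $\eps>0$, to be chosen at the end, and let $\Pi$ be the projection of $\R$ onto $[-M,M]$.

Let $\mathcal H$ be the Hilbert space of invariant functions with scalar product $\langle u,v\rangle=\E[u(o)v(o)\lambda(o)]$ and norm $\|\cdot\|_{\mathcal H}$. Let $\mathcal K=\{u\in\mathcal H:|u|\le M\}$. For a bounded set $B$ of positive volume and $u\in\mathcal K$, put
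$$\Sigma_B(u)=|B|^{-1}\E\,\delta_B(u)^2.$$
This functional is convex. By Lemma \ref{lem-basic}(i) it is continuous on $\mathcal K$, and so it is weakly lower semicontinuous there.

\medskip
\noindent\textit{Step 1. A variational problem.}
Consider
$$\mathcal J_n(u)=\E\,\delta(u)^2+\eps^{-1}\int_{\Lambda_n}(u-h)^2\,d\nu$$
on the set of all functions $u$ which vanish outside $\Lambda_n$ and satisfy $|u|\le M$. This set is closed, bounded and convex in $L^2(\nu)$, and $\mathcal J_n$ is convex and continuous on it. So $\mathcal J_n$ has a minimizer $g_n$.

Let $G_n$ be a real valued version of $\delta(g_n)$, and let $p_n=h-\eps DG_n$. By \eqref{ibp}, the first order condition reads
$$\int_{\Lambda_n}(u-g_n)(g_n-p_n)\,d\nu\ge0\qquad\text{for all admissible }u.$$
For $u=\Pi(p_n)\one_{\Lambda_n}$ the integrand is at most $-(u-g_n)^2$. Therefore
\begin{equation}\label{EL}
g_n=\Pi(h-\eps DG_n)\qquad\text{on }\Lambda_n,
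\end{equation}
$\nu$-almost everywhere. Changing $g_n$ on a $\nu$-null set changes $\delta(g_n)$ only on a $P$-null set. We may thus assume that \eqref{EL} holds everywhere.

\medskip
\noindent\textit{Step 2. A priori bounds.}
On $\Lambda_n$, put
$$r_n=\eps^{-1}(g_n-p_n)=DG_n-\eps^{-1}(h-g_n).$$
If $r_n\neq0$, then $|g_n|=M$. In that case $r_n$ and $h-g_n$ both have the sign opposite to that of $g_n$, and $|h-g_n|\ge M/2$. Hence $(h-g_n)r_n\ge\frac M2|r_n|$ everywhere. With \eqref{ibp} and Lemma \ref{lem-D}, we get
\begin{align}
\frac1\eps\int_{\Lambda_n}(h-g_n)^2d\nu+\frac M2\int_{\Lambda_n}|r_n|\,d\nu&\le\int_{\Lambda_n}(h-g_n)DG_n\,d\nu\nonumber\\
&=\E[(W_n-G_n)G_n]\le\tfrac14\E W_n^2\le c|\Lambda_n|.\label{apriori}
\end{align}
In particular $\E[(W_n-G_n)G_n]\ge0$, so that
\begin{equation}\label{pyth}
\E(W_n-G_n)^2\le\E W_n^2-\E G_n^2 .
\end{equation}

\medskip
\noindent\textit{Step 3. Superadditivity.}
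Let $x,y\in\Lambda_n$. Put $a=D_yh(x)$, $a'=D_xh(y)$ and $b=\eps D_yD_xG_n=\eps D_xD_yG_n$. Since $\Pi$ is nondecreasing and $1$-Lipschitz, \eqref{EL} gives
$$D_yg_n(x)=\beta\,(a-b),\qquad D_xg_n(y)=\beta'(a'-b)$$
for some $\beta,\beta'\in[0,1]$. Now $(a-b)(a'-b)\ge-(a-a')^2/4$ for every real $b$. Hence
\begin{equation}\label{sign}
D_yg_n(x)\,D_xg_n(y)\ge-\tfrac14\big(D_yh(x)-D_xh(y)\big)^2 .
\end{equation}
The right hand side involves neither $G_n$ nor $\eps$.

Let $B$ be a bounded set of positive volume. We have $|B|^{-1}\int\one_{B+z}(x)\one_{B+z}(y)\,dz=w_B(y-x)$. So \eqref{cov} yields
\begin{align*}
&\E G_n^2-\frac1{|B|}\int_{\R^d}\E\,\delta_{B+z}(g_n)^2\,dz\\
&\quad=\E\iint_{\Lambda_n^2}\big(1-w_B(y-x)\big)\big[g_n(x)g_n(y)\kappa(x,y)+D_yg_n(x)D_xg_n(y)\lambda_2(x,y)\big]dx\,dy .
\end{align*}
By \eqref{sign}, this is at least $-|\Lambda_n|\,e(B)$, where
$$e(B)=\int\big(1-w_B(y)\big)\,\E\Big[M^2|\kappa(o,y)|+\tfrac14\big(D_yh(o)-D_oh(y)\big)^2\lambda_2(o,y)\Big]dy .$$
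The expectation is integrable in $y$, by \textbf{[Sum]} and because $h\in\DD$. Hence $e(\Lambda_m)\to0$ as $m\to\infty$.

Next we average $g_n$ over translations. Put $g_n^z(x,\varphi)=g_n(x+z,\varphi+z)$ and
$$\bar g_n=\frac1{|\Lambda_n|}\int_{\R^d}g_n^z\,dz .$$
Then $\bar g_n\in\mathcal K$. By stationarity, $\E\,\delta_B(g_n^z)^2=\E\,\delta_{B+z}(g_n)^2$, and
\begin{equation}\label{avg}
\int g_nu\,d\nu=|\Lambda_n|\,\langle\bar g_n,u\rangle\qquad\text{for all }u\in\mathcal H.
\end{equation}
Choose $r$ with $B\subset\cB(0,r)$. Then $\delta_B(g_n^z)=0$ unless $z\in\Lambda_n\oplus\cB(0,r)$, so the Cauchy-Schwarz inequality gives
$$\E\,\delta_B(\bar g_n)^2\le\frac{|\Lambda_n\oplus\cB(0,r)|}{|\Lambda_n|^2}\int_{\R^d}\E\,\delta_{B+z}(g_n)^2\,dz .$$
Altogether,
$$\frac{\E G_n^2}{|\Lambda_n|}\ge\frac{|\Lambda_n|}{|\Lambda_n\oplus\cB(0,r)|}\,\Sigma_B(\bar g_n)-e(B).$$
From now on we work along a further subsequence such that $\bar g_n$ converges weakly to some $g\in\mathcal K$. By lower semicontinuity,
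\begin{equation}\label{super}
\liminf_n\frac{\E G_n^2}{|\Lambda_n|}\ge\Sigma_B(g)-e(B)\qquad\text{for every }B.
\end{equation}

\medskip
\noindent\textit{Step 4. Strong convergence of the minimizers.}
Let $S=\limsup_m\Sigma_{\Lambda_m}(g)$. Taking $B=\Lambda_m$ in \eqref{super} and letting $m\to\infty$, we get $S\le\liminf_n\E G_n^2/|\Lambda_n|$. By \eqref{pyth}, $S\le c<\infty$.

The function $g\one_{\Lambda_n}$ is admissible, so $\mathcal J_n(g_n)\le\mathcal J_n(g\one_{\Lambda_n})$. Expand $(g_n-h)^2$ around $g$ and use \eqref{avg}. The inequality becomes
$$\frac1{|\Lambda_n|}\int_{\Lambda_n}(g_n-g)^2d\nu+2\langle\bar g_n-g,\,g-h\rangle\le\eps\Big(\Sigma_{\Lambda_n}(g)-\frac{\E G_n^2}{|\Lambda_n|}\Big).$$
The scalar product tends to $0$, and the upper limit of the right hand side is at most $\eps(S-S)=0$. Thus
\begin{equation}\label{strong}
\frac1{|\Lambda_n|}\int_{\Lambda_n}(g_n-g)^2\,d\nu\to0 .
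\end{equation}
Together with \eqref{apriori}, this gives $\|g-h\|_{\mathcal H}^2\le c\eps$.

\medskip
\noindent\textit{Conclusion step.}
Let $q=(h-g)/\eps$, which is bounded and invariant. On $\Lambda_n$ we have $DG_n-q=r_n+(g-g_n)/\eps$. Since $\nu(\Lambda_n)=|\Lambda_n|\,\E\lambda(o)$, \eqref{apriori} and \eqref{strong} give
$$\limsup_n\frac1{|\Lambda_n|}\int_{\Lambda_n}|DG_n-q|\,d\nu\le\frac{2c}M\le\eta,$$
whatever the value of $\eps$.

It remains to choose $\eps$. First fix $B=\Lambda_m$ with $e(B)\le\eta/3$ and $\Sigma_B(h)\ge\Sigma(h)-\eta/3$. This choice does not involve $\eps$. By continuity of $\Sigma_B$, we can then take $\eps$ so small that $\Sigma_B(u)\ge\Sigma_B(h)-\eta/3$ for all $u\in\mathcal K$ with $\|u-h\|_{\mathcal H}^2\le c\eps$. Now \eqref{super} gives $\liminf_n\E G_n^2/|\Lambda_n|\ge\Sigma(h)-\eta$. Since $\E W_n^2/|\Lambda_n|\to\Sigma(h)$, the first claim of the lemma follows from \eqref{pyth}.
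\end{proof}

\subsection{Proof of Theorem \ref{thm-clt}}

By the Cram\'er-Wold device it suffices to treat one function $h\in\DD$. By Lemma \ref{lem-D} we may assume that $h$ is bounded. Let $v_n=|\Lambda_n|$, $X_n=\delta_{\Lambda_n}(h)/\sqrt{v_n}$ and $\omega_n(s)=\E e^{isX_n}$.

\medskip
\noindent\textit{Step 1. Stein's identity.}
We show that, for each real $s$,
\begin{equation}\label{stein}
\E[X_ne^{isX_n}]-is\,\Sigma(h)\,\omega_n(s)\to0 .
\end{equation}
Take a subsequence along which the modulus of this quantity tends to its upper limit. Apply Lemma \ref{lem-smooth} with $\eta\in(0,1)$, and put $Y_n=G_n/\sqrt{v_n}$. Below, $\approx$ means that the upper limit of the modulus of the difference is at most $C\sqrt\eta$, where $C$ depends only on $h$ and $s$.

By \eqref{ibp},
$$\E[X_ne^{isY_n}]=\frac1{\sqrt{v_n}}\int_{\Lambda_n}h\,e^{isY_n}\big(e^{isDG_n/\sqrt{v_n}}-1\big)d\nu .$$
Moreover,
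$$\Big|e^{isDG_n/\sqrt{v_n}}-1-\frac{isq}{\sqrt{v_n}}\Big|\le\frac{|s|\,|DG_n-q|}{\sqrt{v_n}}+\frac{s^2q^2}{2v_n}.$$
As $h$ and $q$ are bounded, Lemma \ref{lem-smooth} and the ergodic theorem give
$$\E[X_ne^{isY_n}]\approx is\,\E\Big[e^{isY_n}\frac1{v_n}\int_{\Lambda_n}h(x)q(x)\lambda(x)\,dx\Big]\approx is\,\langle h,q\rangle\,\E e^{isY_n}.$$
The constant is identified by \eqref{ibp} again:
$$\langle h,q\rangle\approx\frac1{v_n}\int_{\Lambda_n}h\,DG_n\,d\nu=\E[X_nY_n]\approx\E X_n^2\approx\Sigma(h).$$
Finally, $\limsup_n\E(X_n-Y_n)^2\le\eta$ and $\E X_n^2$ is bounded. Hence $\E[X_ne^{isY_n}]\approx\E[X_ne^{isX_n}]$ and $\E e^{isY_n}\approx\omega_n(s)$. The upper limit in \eqref{stein} is therefore at most $C\sqrt\eta$, and $\eta$ is arbitrary.

\medskip
\noindent\textit{Conclusion step.}
By \eqref{stein}, $\omega_n'(s)+s\Sigma(h)\omega_n(s)\to0$ pointwise. This quantity is bounded on compact sets, uniformly in $n$. Multiplying by $e^{s^2\Sigma(h)/2}$ and integrating from $0$, we obtain $\omega_n(s)\to e^{-s^2\Sigma(h)/2}$. \qed

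\subsection{Proof of Theorem \ref{thm-est}}

Given Theorem \ref{thm-clt}, the argument is classical \cite{PP}. Let $v_n=|\Lambda_n|$.

\medskip
\noindent\textit{Step 1. Consistency.}
By \textbf{[Reg]}, we may apply the ergodic theorem in the space of continuous functions on $\Theta$. With the first part of \textbf{[App]}, it shows that $\widetilde C_n/v_n\to\mathbf m$ and $\nabla\widetilde C_n/v_n\to\nabla\mathbf m$, uniformly on $\Theta$, in probability. The function $\mathbf m$ is continuous and vanishes only at $\ts$. Hence $\widehat\theta_n\to\ts$ in probability.

\medskip
\noindent\textit{Step 2. Linearization.}
By Theorem \ref{thm-clt} and \textbf{[App]}, $Z_n=\widetilde C_n(\ts)/\sqrt{v_n}$ converges in law to $\mathcal N(0,\Sigma(\bh))$. For random vectors $u_n=o_P(\sqrt{v_n})$, Step 1 gives
$$\widetilde C_n(\ts+u_n/\sqrt{v_n})/\sqrt{v_n}=Z_n-\cE^Tu_n+o_P(\|u_n\|).$$
Let $\widehat u_n=\sqrt{v_n}(\widehat\theta_n-\ts)$. Since $\|\widetilde C_n(\widehat\theta_n)\|\le\|\widetilde C_n(\ts)\|$ and $\cE^T$ is injective, $\widehat u_n=O_P(1)$.

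Let $u_n^*=(\cE\cE^T)^{-1}\cE Z_n$. Comparing $\widehat\theta_n$ with $\ts+u_n^*/\sqrt{v_n}$ yields
$$\|Z_n-\cE^T\widehat u_n\|\le\|Z_n-\cE^Tu_n^*\|+o_P(1).$$
The vector $Z_n-\cE^Tu_n^*$ is orthogonal to the range of $\cE^T$. By Pythagoras' theorem, $\widehat u_n-u_n^*\to0$ in probability, which proves \eqref{an}. \qed

\subsection{Proof of Theorem \ref{thm-pair}}

Here $C$ denotes a constant which may change from line to line.

\medskip
\noindent\textit{Step 1. Moments, and proof of (i).}
Expanding the product and using $\rho^{(m)}\le\xi^m$, we get for $F\ge0$
\begin{equation}\label{ruelle}
\E\prod_{y\in\Phi}(1+F(y))\le\exp\Big(\xi\int F\Big).
\end{equation}
Put $Y(x)=1+\sum_{y\in\Phi}\psi(y-x)$ and $\bar\lambda(x)=\exp(-\sum_{y\in\Phi}\underline\phi(y-x))$. For integers $j\ge0$ and $m\ge1$,
$$Y(0)^j\bar\lambda(0)^m\le\prod_{y\in\Phi}(1+F(y)),\qquad F=\big((1+\psi)^je^{-m\underline\phi}-1\big)^+.$$
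By \textbf{[Pair]}, $F\le C\min(\psi,1)$. So $\E[Y(0)^j\bar\lambda(0)^m]<\infty$ for all such $j,m$.

We have $e^{-V}\le C\bar\lambda$, and $h_k$, $\nabla h_k$, $\nabla V$ are bounded by $CY$, uniformly on $\Theta$. This gives \textbf{[Reg]}. Next, $|1-e^{-\phi_{\ts}}|$ and $\psi^2e^{-\phi_{\ts}}$ are both at most $C\min(\psi,1)$. Since $D_yh_k(0)=\chi_{k,\ts}(y)$, it follows that
$$|\kappa(0,y)|+(D_yh_k(0))^2\lambda_2(0,y)\le C\min(\psi(y),1)\,\lambda(0)\lambda(y).$$
The Cauchy-Schwarz inequality and stationarity now give \textbf{[Sum]} and \textbf{[N]}.

\medskip
\noindent\textit{Step 2. Propagation of errors, and proof of (ii).}
For large $n$, put
$$T_n(x)=\sum_{y\in\Phi,\ \|y-x\|\ge\alpha_n}\psi(y-x),\qquad\tau_n=\int_{\|y\|\ge\alpha_n}\psi(y)\,dy=O(\alpha_n^{d-\gamma}).$$
Then $\E T_n(x)^2\le\xi^2\tau_n^2+\xi\int_{\|y\|\ge\alpha_n}\psi^2=O(\alpha_n^{2(d-\gamma)})$. By \eqref{ruelle}, $\E e^{4T_n(x)}$ is bounded. So $Q_n(x)=Y(x)^2\bar\lambda(x)e^{T_n(x)}$ is bounded in $L^2(P)$, uniformly in $x$ and $n$. We may work on the event $\widehat\rho_n\tau_n\le1$, whose probability tends to one.

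For $x\in\Lambda_n$ we have $A_n(x)\supset\cB(x,\alpha_n)$. So the errors made at $x$ on $V$, $h_k$ and their gradients are at most $T_n(x)+\widehat\rho_n\tau_n$, uniformly in $\theta$. By the mean value theorem, the error on $f_k=h_ke^{-V}$ is at most $CQ_n(x)$ times the largest error on $V$ and $h_k$. The same holds for $\nabla f_k=(\nabla h_k-h_k\nabla V)e^{-V}$, with the errors on the gradients included.

Suppose that the relevant errors are bounded by $\zeta_n(x)+\zeta_n'$. Here $\zeta_n(x)$ depends only on the points outside $\cB(x,\alpha_n)$ and has an $L^2$ norm $O(\beta_n)$, uniformly in $x$. The variable $\zeta_n'=O_P(\beta_n)$ does not depend on $x$. The resulting error on $C_n$ or $\nabla C_n$ is then at most
\begin{equation}\label{error}
C\sum_{x\in\Phi_{\Lambda_n}}(\zeta_n(x)+\zeta_n')+C\int_{\Lambda_n}(\zeta_n(x)+\zeta_n')Q_n(x)\,dx=O_P(|\Lambda_n|\beta_n),
\end{equation}
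by the GNZ formula and the Cauchy-Schwarz inequality.

Take $\zeta_n=T_n$, $\zeta_n'=\widehat\rho_n\tau_n$ and $\beta_n=\alpha_n^{d-\gamma}$. This proves the first part of \textbf{[App]} for both estimators and all $\gamma>d$. It also proves the second part when $n^{d/2}\alpha_n^{d-\gamma}\to0$. This gives (ii).

\medskip
\noindent\textit{Step 3. Proof of (iii).}
Let $|u|\le1$ be supported in a ball of radius $r\ge1$. By \eqref{sigma},
$$\operatorname{Var}\sum_{y\in\Phi}u(y)=\rho\int u^2+\iint u(y)u(y')\big(\rho^{(2)}(y,y')-\rho^2\big)dy\,dy'\le Cr^{d+\sigma}.$$
Put $\beta_n=\alpha_n^{(d+\sigma)/2-\gamma}$, and let $\chi$ be one of $\phi_{\ts},\chi_{1,\ts},\dots,\chi_{K,\ts}$. Split $A_n(x)^c$ along the shells $2^j\alpha_n\le\|y-x\|<2^{j+1}\alpha_n$, $j\ge0$. This gives
$$\Big\|\sum_{y\in\Phi\setminus A_n(x)}\chi(y-x)-\rho\int_{A_n(x)^c}\chi(y-x)\,dy\Big\|_{L^2(P)}\le C\sum_{j\ge0}(2^j\alpha_n)^{\frac{d+\sigma}2-\gamma}\le C\beta_n .$$
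Let $\zeta_n(x)$ be the sum of the absolute values of these $K+1$ variables, and let $\zeta_n'=|\widehat\rho_n-\rho|\,\tau_n$. The variance bound gives $\widehat\rho_n-\rho=O_P(n^{(\sigma-d)/2})$, so $\zeta_n'=O_P(\beta_n)$. By \eqref{error}, $\widetilde C_n(\ts)-C_n(\ts)=O_P(|\Lambda_n|\beta_n)$. This is $o_P(|\Lambda_n|^{1/2})$ under the assumption of (iii).

\medskip
\noindent\textit{Step 4. Proof of (iv).}
Here $\lambda\le e^{-\ts}$, so \textbf{[Pair]} holds. We have $\rho=\E\lambda(0)>0$ and $\mathbf m(\theta)=\rho(e^{\ts-\theta}-1)$, so \textbf{[Id]} holds too.

Let $\widehat\theta_n$ be the truncated estimator and $\widehat\theta_n^\circ$ the minimizer of $|C_n|$. Both are consistent, since consistency only uses the first part of \textbf{[App]}. The derivatives of $\widetilde C_n$ and $C_n$ never vanish. Hence, with probability tending to one, the two estimators are the zeros of these functions. If $\widetilde\lambda$ denotes the truncated version of $\lambda$, then
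$$\widehat\theta_n-\widehat\theta_n^\circ=\log\frac{\int_{\Lambda_n}\widetilde\lambda(x)\,dx}{\int_{\Lambda_n}\lambda(x)\,dx}\ge(3n\sqrt d)^{-\gamma}\,N_{\Delta_{2n}\setminus\Delta_n}.$$
Indeed, the truncation discards at least the points of $\Delta_{2n}\setminus\Delta_n$, and these lie within distance $3n\sqrt d$ of $x$. By the ergodic theorem, there is $c'>0$ such that
$$|\Lambda_n|^{1/2}(\widehat\theta_n-\widehat\theta_n^\circ)\ge c'n^{3d/2-\gamma}$$
with probability tending to one. By (i), $|\Lambda_n|^{1/2}(\widehat\theta_n^\circ-\ts)$ has a centered normal limit. Both claims follow. \qed

\subsection{Proof of Theorem \ref{thm-opt}}

For a cube $B$, let $B^+=B\oplus\cB(0,R)$. By \textbf{[FR]}, $S_B$ and the conditional law of $\Phi_B$ depend only on $\Phi_{B^+}$, and so does $U_B$. For $x\in B$ we have $D_xU_B=D_xS_B=t(x)$, $\nu$-almost everywhere. If $a^TU_B=0$ almost surely, then $a^Tt=0$ $\nu$-almost everywhere on $B$, and so $a=0$. Thus $I_B$ is invertible. We write $\Gamma_\ell=\ell^dI_{[0,\ell)^d}^{-1}$.

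\medskip
\noindent\textit{Step 1. The Cram\'er-Rao inequality.}
Given $\bh$, let $\mathbf k=(\cE\cE^T)^{-1}\cE\,\bh$. Then $\Sigma(\mathbf k)=\Gamma(\bh)$ and $\E[t(o)\mathbf k(o)^T\lambda(o)]=\mathrm{Id}$. By \eqref{ibp}, and truncation as in the proof of Lemma \ref{lem-D}, $\E[U_B\,\delta_B(\mathbf k)^T]=|B|\,\mathrm{Id}$. The covariance matrix of $\delta_B(\mathbf k)-|B|I_B^{-1}U_B$ is nonnegative, which means that
$$|B|\,I_B^{-1}\preceq|B|^{-1}\E[\delta_B(\mathbf k)\delta_B(\mathbf k)^T].$$
By Lemma \ref{lem-D},
\begin{equation}\label{CR}
\limsup_{m\to\infty}a^T\Gamma_ma\le a^T\Gamma(\bh)a\qquad\text{for all }a\in\R^p.
\end{equation}

\medskip
\noindent\textit{Step 2. The score is a limit of innovations.}
Fix $B=[0,\ell)^d$. Let $\mathcal G$ be the space of bounded functions $g(x,\varphi)$ which vanish for $x\notin B$ and depend only on $x$ and $\varphi_{B^+}$. We claim that each coordinate $U$ of $U_B$ lies in the closure of $\delta(\mathcal G)$ in $L^2(P)$.

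Let $F$ be the difference between $U$ and its orthogonal projection on this closure. It is a function of $\Phi_{B^+}$, so $g=\one_B\operatorname{sign}(DF)$ belongs to $\mathcal G$. By \eqref{ibp}, $\int_B|DF|\,d\nu=\E[F\delta(g)]=0$. The GNZ formula then shows that, almost surely, $F(\Phi)=F(\Phi\setminus x)$ for all $x\in\Phi_B$.

The GNZ formula also shows that, if a set of configurations is $P$-null, then almost surely no $\Phi\setminus x$ belongs to it. We may therefore remove the points of $\Phi_B$ one by one, and we find $F(\Phi)=F(\Phi_{B^c})$ almost surely. Since $\E[U|\Phi_{B^c}]=0$, we get $\E F^2=\E[FU]=0$. This proves the claim.

\medskip
\noindent\textit{Step 3. Construction of the test functions.}
Let $\mathbf g\in\mathcal G^p$ and $L=\ell+R$. Put
$$\mathbf g_z(x,\varphi)=\mathbf g(x-z,\varphi-z),\qquad\bh=L^{-d}\int_{\R^d}\mathbf g_z\,dz .$$
The function $\bh$ is invariant, bounded and of finite range, so it belongs to $\DD^p$. By stationarity and \eqref{ibp},
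\begin{equation}\label{Eh}
\cE=L^{-d}\int t\,\mathbf g^Td\nu=L^{-d}\,\E[U_B\,\delta(\mathbf g)^T].
\end{equation}

Take $\Lambda_n=[0,nL)^d$ and
$$X_n=L^{-d}\int_{\Lambda_n}\delta(\mathbf g_z)\,dz=L^{-d}\int_{[0,L)^d}\ \sum_{k\in\{0,\dots,n-1\}^d}\delta(\mathbf g_{z+Lk})\,dz .$$
The difference $X_n-\delta_{\Lambda_n}(\bh)$ is the innovation of a function whose supremum and range are bounded uniformly in $n$. This function vanishes at distance more than $\ell\sqrt d$ from the boundary of $\Lambda_n$. By \eqref{cov}, the second moment of the difference is $O(n^{d-1})$. Therefore $\E[X_nX_n^T]/|\Lambda_n|\to\Sigma(\bh)$.

For fixed $z$, points of distinct cubes $B+z+Lk$ are more than $R$ apart. So all three terms of \eqref{cov} vanish for two distinct values of $k$, and the variables $\delta(\mathbf g_{z+Lk})$ are uncorrelated. Jensen's inequality in $z$ gives $\E[X_nX_n^T]\preceq n^d\,\E[\delta(\mathbf g)\delta(\mathbf g)^T]$. Hence
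\begin{equation}\label{Sh}
\Sigma(\bh)\preceq L^{-d}\,\E[\delta(\mathbf g)\delta(\mathbf g)^T].
\end{equation}

By Step 2 we may let $\delta(\mathbf g)$ tend to $U_B$ in $L^2(P)$. The right hand sides of \eqref{Eh} and \eqref{Sh} then both tend to the invertible matrix $L^{-d}I_B$. For $K=p$ we have $\Gamma(\bh)=(\cE^T)^{-1}\Sigma(\bh)\cE^{-1}$. So, for every $\ell$ and every $\eta>0$, some choice of $\mathbf g$ gives
\begin{equation}\label{upper}
\Gamma(\bh)\preceq(1+R/\ell)^d\,\Gamma_\ell+\eta\,\mathrm{Id}.
\end{equation}

\medskip
\noindent\textit{Conclusion step.}
By \eqref{CR} and \eqref{upper}, $\limsup_m a^T\Gamma_ma\le(1+R/\ell)^d\,a^T\Gamma_\ell a$ for all $a$ and $\ell$. So $a^T\Gamma_\ell a$ has a finite limit as $\ell\to\infty$, and $\Gamma_\star$ exists by polarization. Now (i) is \eqref{CR}, and (ii) follows from \eqref{upper} with $\ell$ large. \qed

\end{document}
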